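\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\diam}{diam}

\title[Fibred coarse embeddings and averaging over scales]{Fibred coarse embeddings, a-T-menability and averaging over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Finn-Sell states that if a uniformly discrete metric space with bounded geometry admits a fibred coarse embedding into Hilbert space, then its boundary groupoid is a-T-menable. The difficulty is that such an embedding provides a kernel at each scale, and kernels at different scales need not agree. We give a short proof by showing that their arithmetic mean, taken over all the scales available at a given pair of points, extends to a proper negative type function on the boundary groupoid. The argument treats all spaces at once, rests on a single counting estimate and preserves the control functions of the embedding.
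\end{abstract}

\maketitle

\section{Introduction}

Embeddings into Hilbert space are a major source of positive results in higher index theory. Yu \cite{Yu} proved the coarse Baum--Connes conjecture for bounded geometry spaces that coarsely embed into Hilbert space, and Skandalis, Tu and Yu \cite{STY} identified these spaces as the ones whose coarse groupoid $G(X)$ is a-T-menable. Chen, Wang and Yu \cite{CWY} later introduced the weaker notion of a \textit{fibred coarse embedding}, which many expanders admit and which still implies the maximal version of the conjecture. Finn-Sell connected this notion to groupoids by the following result \cite[Theorem 1]{FS}.

\begin{theorem}\label{thm:main}
If a uniformly discrete metric space $X$ with bounded geometry admits a fibred coarse embedding into Hilbert space, then its boundary groupoid $G(X)|_{\partial\beta X}$ is a-T-menable.
\end{theorem}

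In this paper we give a short proof of Theorem \ref{thm:main}. At each scale $n$, a fibred coarse embedding provides a kernel $k_n$ that is of negative type on sets of diameter less than $n$ lying outside a bounded set $K_n$. These kernels have to be combined into one continuous function on the boundary groupoid, although nothing forces them to agree with each other.

For a coarse disjoint union of finite spaces this is easy, since one can use a single scale on each component. That case is treated first in \cite{FS}. For sequences of finite graphs it also follows from Willett's work on asymptotic embeddings \cite{W}, to which Alekseev and Biz \cite{AB} proved a converse. For general spaces the only earlier proof we know is that of \cite{FS}, based on an idea credited there to Willett. It covers $X$ by two coarse disjoint unions of annuli and turns the kernels on each into positive type kernels by Schoenberg's theorem. These are glued by an $\ell^2$-partition of unity controlled by Lebesgue number estimates. A negative type function is then recovered as an infinite series, for which new control functions have to be found. A similar passage through positive type kernels is used for gluing in \cite[Section 3]{W}.

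We replace all of these steps by one formula:
\begin{equation*}
k(x,y)=\text{the mean of $k_n(x,y)$ over all $n$ for which it is defined.}
\end{equation*}
This kernel obeys the same upper and lower bounds as the $k_n$, which gives properness. On a set of diameter at most $R$ far from a base point, all pairs of points share a long interval of scales, and each pair has at most $2R$ further scales. So $k$ is of negative type on such sets up to an error that vanishes at infinity, and the boundary groupoid does not see this error.

The kernels $k_n$ and the passage to the boundary along nets are taken from \cite{FS}, which in turn follows \cite[Theorem 5.4]{STY}. Averaging over long intervals is the classical F{\o}lner argument, familiar from the proof that trees have property A. Letting a local model vary slowly with the distance to a base point is also the idea behind the gluing of embeddings in \cite{BL}. Our contribution is the observation that a plain average of the negative type kernels themselves is enough.

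Sections \ref{sect:coarse} and \ref{sect:negtype} recall definitions and standard facts. The whole proof is in Section \ref{sect:main}, and it uses no result of \cite{FS}. Section \ref{sect:apps} discusses consequences.

\section{Fibred coarse embeddings and the coarse groupoid}\label{sect:coarse}

Throughout, $X$ is a metric space that is \textit{uniformly discrete}, meaning that its non-zero distances are bounded away from $0$, and has \textit{bounded geometry}, meaning that for each $R$ the balls of radius $R$ have uniformly bounded cardinality. In particular bounded sets are finite. We take $X$ to be infinite, as otherwise the boundary groupoid is empty.

\subsection{Fibred coarse embeddings}
We recall \cite[Definition 2.1]{CWY}. The scale there is a positive real number; rounding up shows that integer scales give the same notion.

\begin{definition}\label{def:FCE}
A \textit{fibred coarse embedding} of $X$ into a Hilbert space $H$ consists of
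\begin{itemize}
\item a Hilbert space $H_x$ and a vector $\xi_x\in H_x$ for each $x\in X$;
\item non-decreasing functions $\rho_1,\rho_2:[0,\infty)\to\mathbb{R}$ tending to infinity;
\item a bounded set $K_n\subset X$ for each integer $n\geq 1$;
\item bijective affine isometries $t^n_C(x):H_x\to H$, $x\in C$, for each $n$ and each $C\subset X\setminus K_n$ with $\diam C<n$.
\end{itemize}
For each $n$ and all sets $C,D\subset X\setminus K_n$ of diameter less than $n$, we require that:
\begin{enumerate}
\item $\rho_1(d(x,y))\leq \Vert t^n_C(x)(\xi_x)-t^n_C(y)(\xi_y)\Vert\leq\rho_2(d(x,y))$ for all $x,y\in C$;
\item the affine isometry $t^n_C(x)\circ t^n_D(x)^{-1}$ of $H$ is the same for all $x\in C\cap D$.
\end{enumerate}
\end{definition}

No compatibility between different values of $n$ is assumed.

\subsection{The boundary groupoid}\label{sect:groupoid}
Write $\beta$ for the Stone--\v{C}ech compactification, and put $\partial\beta X=\beta X\setminus X$ and $\Delta_R=\lbrace (x,y)\in X\times X : d(x,y)\leq R\rbrace$. The closure $\overline{\Delta_R}$ in $\beta(X\times X)$ is a compact open copy of $\beta\Delta_R$, and it meets $X\times X$ in $\Delta_R$. The \textit{coarse groupoid} is
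\begin{equation*}
G(X)=\bigcup_{R>0}\overline{\Delta_R}.
\end{equation*}
Its dense subset $X\times X$ is the pair groupoid, with range $r(x,y)=x$, source $s(x,y)=y$, inverse $(x,y)^{-1}=(y,x)$ and product $(x,y)(y,z)=(x,z)$. These operations extend continuously and make $G(X)$ a locally compact Hausdorff groupoid with unit space $\overline{\Delta_0}=\beta X$. This groupoid is \textit{\'etale}, that is, $r$ is a local homeomorphism. See \cite[Section 3]{STY} or \cite[Chapter 10]{Roe} for these facts.

Since balls are finite, $r^{-1}(X)=s^{-1}(X)=X\times X$.

\begin{definition}
The \textit{boundary groupoid} of $X$ is the closed subgroupoid
\begin{equation*}
G(X)|_{\partial\beta X}=r^{-1}(\partial\beta X)=s^{-1}(\partial\beta X)\subset G(X).
\end{equation*}
\end{definition}

\section{Negative type kernels and functions}\label{sect:negtype}

A kernel $k:C\times C\to\mathbb{R}$ on a set $C$ is of \textit{negative type} if it is symmetric, vanishes on the diagonal and satisfies $\sum_{i,j}\sigma_i\sigma_jk(y_i,y_j)\leq 0$ for all $y_1,\dots,y_p\in C$ and all real $\sigma_1,\dots,\sigma_p$ with sum zero. A mean of such kernels is again of negative type. For any map $v:C\to H$ the kernel $\Vert v(x)-v(y)\Vert^2$ is of negative type, because $\sum_i\sigma_i=0$ implies
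\begin{equation*}
\sum_{i,j}\sigma_i\sigma_j\Vert v(y_i)-v(y_j)\Vert^2=-2\Big\Vert\sum_i\sigma_iv(y_i)\Big\Vert^2.
\end{equation*}

Let $\G$ be a $\sigma$-compact, Hausdorff \'etale groupoid with compact unit space, such as the boundary groupoid.

\begin{definition}\label{def:negtype}
A continuous function $f:\G\to\mathbb{R}$ is of \textit{negative type} if it vanishes on units, is invariant under inversion and satisfies
\begin{equation*}
\sum_{i,j}\sigma_i\sigma_jf(\gamma_i^{-1}\gamma_j)\leq 0
\end{equation*}
whenever $\gamma_1,\dots,\gamma_p\in\G$ have a common range and $\sigma_1,\dots,\sigma_p\in\mathbb{R}$ have sum zero. The groupoid $\G$ is \textit{a-T-menable} if it admits a proper function of negative type.
\end{definition}

This is the form of a-T-menability established in \cite{FS}. By \cite[Proposition 3.8]{Tu}, it is equivalent to the existence of a proper affine isometric action of $\G$ on a continuous field of Hilbert spaces.

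\section{Main Theorem}\label{sect:main}

Fix a fibred coarse embedding of $X$ and a point $o\in X$. Replacing $\rho_1$ by $\max(\rho_1,0)$ and then $\rho_2$ by $\max(\rho_1,\rho_2)$, we may assume that $0\leq\rho_1\leq\rho_2$. Definition \ref{def:FCE}(1) with $x=y$ then gives $\rho_1(0)=0$. Enlarging $K_n$ only discards trivialisations, so we may also assume that
\begin{equation*}
K_n=\lbrace x\in X: d(o,x)\leq a_n\rbrace\qquad\text{for integers } 0<a_1<a_2<\cdots.
\end{equation*}

\subsection{Averaging over scales}
For a non-empty finite set $C\subset X$, the scales at which $C$ has a trivialisation form the finite set
\begin{equation*}
I(C)=\lbrace n\geq 1 : \diam C<n \text{ and } a_n<d(o,C)\rbrace.
\end{equation*}
We write $I(x,y)$ for $I(\lbrace x,y\rbrace)$, and note that $I(C)\subset I(x,y)$ whenever $x,y\in C$. For $n\in I(x,y)$ put
\begin{equation*}
k_n(x,y)=\Vert t^n_C(x)(\xi_x)-t^n_C(y)(\xi_y)\Vert^2,
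\end{equation*}
where $C$ is any finite set containing $x$ and $y$ with $n\in I(C)$. By Definition \ref{def:FCE}(2), the choice of $C$ does not matter. In particular, if $n\in I(C)$ then $k_n$ can be computed on all of $C\times C$ from the single trivialisation $t^n_C$, so $k_n$ is of negative type on $C$.

\begin{definition}\label{def:mean}
The \textit{mean kernel} $k:X\times X\to[0,\infty)$ is
\begin{equation*}
k(x,y)=\frac{1}{|I(x,y)|}\sum_{n\in I(x,y)}k_n(x,y),
\end{equation*}
with the convention that $k(x,y)=\rho_1(d(x,y))^2$ if $I(x,y)$ is empty.
\end{definition}

This kernel is symmetric and vanishes on the diagonal, and Definition \ref{def:FCE}(1) gives
\begin{equation}\label{eqn:control}
\rho_1(d(x,y))^2\leq k(x,y)\leq\rho_2(d(x,y))^2\qquad\text{for all }x,y\in X.
\end{equation}

\begin{lemma}\label{lem:count}
Let $R,m\geq 1$ be integers and let $C\subset X\setminus K_{R+m}$ be a non-empty set of diameter at most $R$. Then there is a negative type kernel $k_C$ on $C$ such that
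\begin{equation*}
|k(x,y)-k_C(x,y)|\leq\frac{2R\,\rho_2(R)^2}{m}\qquad\text{for all }x,y\in C.
\end{equation*}
\end{lemma}
\begin{proof}
The set $I(C)$ contains $R+1,\dots,R+m$, so it has at least $m$ elements. Let $k_C$ be the mean of the kernels $k_n$ over $n\in I(C)$. It is of negative type on $C$.

Fix $x,y\in C$. If $n\in I(x,y)\setminus I(C)$, then either $n\leq \diam C\leq R$ or
\begin{equation*}
d(o,C)\leq a_n<d(o,x)\leq d(o,C)+R.
\end{equation*}
As the $a_n$ are distinct integers, each alternative holds for at most $R$ values of $n$. These extra scales therefore make up a proportion $\theta\leq 2R/m$ of $I(x,y)$. Every $k_n(x,y)$ lies in $[0,\rho_2(R)^2]$, so
\begin{equation*}
k(x,y)=(1-\theta)\,k_C(x,y)+\theta b
\end{equation*}
with both $b$ and $k_C(x,y)$ in $[0,\rho_2(R)^2]$. The estimate follows.
\end{proof}

\subsection{Passing to the boundary}
By \eqref{eqn:control}, $k$ is bounded on each $\Delta_R$, so it has a unique continuous extension to each of the open sets $\overline{\Delta_R}$. By uniqueness these extensions agree, and they define a continuous function $f:G(X)\to[0,\infty)$.

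\begin{lemma}\label{lem:proper}
The restriction of $f$ to $G(X)|_{\partial\beta X}$ is proper.
\end{lemma}
\begin{proof}
Given $c\geq 0$, choose $R$ with $\rho_1(R)^2>c$. The pairs $(x,y)$ with $d(x,y)>R$ are dense in the open set $G(X)\setminus\overline{\Delta_R}$, so \eqref{eqn:control} gives $f\geq\rho_1(R)^2$ on that set. Hence $f^{-1}([0,c])\cap G(X)|_{\partial\beta X}$ is a closed subset of the compact set $\overline{\Delta_R}$.
\end{proof}

\begin{lemma}\label{lem:negative}
The restriction of $f$ to $G(X)|_{\partial\beta X}$ is of negative type.
\end{lemma}
\begin{proof}
By continuity, $f$ vanishes on units and is invariant under inversion. Let $\gamma_1,\dots,\gamma_p$ have common range $\omega\in\partial\beta X$, and let $\sigma_1,\dots,\sigma_p\in\mathbb{R}$ have sum zero. Choose an integer $R\geq 1$ such that every $\gamma_i^{-1}\gamma_j$ lies in $\overline{\Delta_R}$.

Take a net $x_\lambda\to\omega$ in $X$. Since $r$ is a local homeomorphism and $r^{-1}(X)=X\times X$, a tail of this net lifts, for each $i$, to a net $(x_\lambda,y_{i,\lambda})\to\gamma_i$ in $X\times X$. Continuity of the groupoid operations gives
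\begin{equation*}
(y_{i,\lambda},y_{j,\lambda})\to\gamma_i^{-1}\gamma_j\qquad\text{and}\qquad y_{i,\lambda}\to s(\gamma_i)\in\partial\beta X.
\end{equation*}
Fix $m\geq 1$. The set $C_\lambda=\lbrace y_{1,\lambda},\dots,y_{p,\lambda}\rbrace$ eventually has diameter at most $R$, because $\overline{\Delta_R}$ is open. It eventually misses $K_{R+m}$, because no $s(\gamma_i)$ lies in the closure of this finite set. Applying Lemma \ref{lem:count} to $C_\lambda$, we obtain
\begin{equation*}
\sum_{i,j}\sigma_i\sigma_jf(\gamma_i^{-1}\gamma_j)=\lim_\lambda\sum_{i,j}\sigma_i\sigma_jk(y_{i,\lambda},y_{j,\lambda})\leq\frac{2R\,\rho_2(R)^2}{m}\Big(\sum_i|\sigma_i|\Big)^2.
\end{equation*}
Now let $m\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:proper} and \ref{lem:negative}, $f$ restricts to a proper negative type function on $G(X)|_{\partial\beta X}$.
\end{proof}

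\section{Applications}\label{sect:apps}

\subsection{Assembly maps and box spaces}
In \cite{FS}, Theorem \ref{thm:main} is combined with Tu's theorem \cite{Tu} and the boundary assembly map of \cite{FSW}. For spaces with a fibred coarse embedding into Hilbert space, this recovers the maximal coarse Baum--Connes conjecture, first proved for them in \cite{CWY}, and gives injectivity of the reduced assembly map. It is also deduced there that a finitely generated residually finite group is a-T-menable if one of its box spaces admits such an embedding, a result obtained independently in \cite{CWW}. These deductions use only the statement of Theorem \ref{thm:main}, so we do not repeat them.

\subsection{Embeddings relative to a subspace}
The proof hardly uses that the sets $K_n$ are bounded. Let $Y\subset X$ be non-empty and put $Y_a=\lbrace x\in X: d(Y,x)\leq a\rbrace$. A fibred coarse embedding \textit{relative to $Y$} is defined as in Definition \ref{def:FCE}, except that each $K_n$ need only be contained in some $Y_a$. Compare \cite[Definition 3.1]{GLW}, where the trivialisations are given on balls; restricting them gives trivialisations as required here.

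The corresponding boundary is the closed set $\partial_YX=\beta X\setminus\bigcup_{a>0}\overline{Y_a}$. It is saturated, since an element of $\overline{\Delta_R}$ with range in $\overline{Y_a}$ has source in $\overline{Y_{a+R}}$.

\begin{corollary}
If $X$ admits a fibred coarse embedding into Hilbert space relative to $Y$, then the groupoid $G(X)|_{\partial_YX}=r^{-1}(\partial_YX)$ is a-T-menable.
\end{corollary}
\begin{proof}
We may assume that no $Y_a$ equals $X$, as otherwise the groupoid is empty. Repeat Section \ref{sect:main} with $d(Y,\cdot)$ in place of $d(o,\cdot)$, so that $K_n=Y_{a_n}$, and with $\partial_YX$ in place of $\partial\beta X$. Lemma \ref{lem:count} uses only that $d(Y,\cdot)$ is $1$-Lipschitz, and Lemma \ref{lem:proper} only that $\partial_YX$ is closed. Lemma \ref{lem:negative} uses only that $\partial_YX$ is saturated and misses the closure of each $K_n$.
\end{proof}

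\end{document}
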